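\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title{A chromatic criterion for monochromatic infinite sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B\oplus mB=\{x+my:\ x,y\in B,\ x\neq y\}$. Hindman showed that for every $m\geq 2$ some $2$-coloring of $\NN$ has no monochromatic $B\oplus mB$ with $B$ infinite. We prove that a single $2$-coloring can do this for all $m\in M$ if and only if the graph on the positive rationals joining $x$ to $mx$, $m\in M$, is bipartite. In particular, one coloring works for all primes, which answers a question of Li and Su. For finite $M$ we show that the least number of colors needed is exactly the chromatic number of this graph.
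\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\NN=\{1,2,\ldots\}$ and $[r]=\{1,\ldots,r\}$. Given $\ell,m\in\NN$ and a set $B\subseteq\NN$, we write
\begin{align*}
\ell B\oplus mB=\{\ell x+my:\ x,y\in B,\ x\neq y\}.
\end{align*}
We say that a coloring of $\NN$ \emph{avoids} the pair $(\ell,m)$ if $\ell B\oplus mB$ is not monochromatic for any infinite $B$. By Ramsey's theorem, no finite coloring avoids $(1,1)$. Other pairs behave differently, as Hindman \cite[Theorem 2.11]{H79} showed.

\begin{theorem}\label{th:hindman}
For every $m\geq 2$, the coloring $n\mapsto\fl{\log_m n}\bmod 2$ avoids $(1,m)$.
\end{theorem}

The obstruction comes from asking for both orders of $x$ and $y$ at once. The half of the sumset with $x<y$ can always be made monochromatic, again by Ramsey's theorem. Moreover, every set of positive upper density contains a shift of such a half. This was proved by Kra, Moreira, Richter and Robertson \cite{KMRR24} for $\ell=m=1$ and by Kousek \cite{K25} in general.

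The coloring in Theorem \ref{th:hindman} is built for one value of $m$. In their survey, Kra, Moreira, Richter and Robertson \cite[Question 3.20]{KMRR25} considered what happens when the coloring is fixed and $m$ varies. Li and Su \cite[Section 9]{LS26} recently answered their question in the negative. For two colors, however, the result of \cite{LS26} concerns the larger set $B+mB$, where $x=y$ is allowed. They left the following open.

\begin{question}[\cite{LS26}]\label{q:lisu}
Is there a single $2$-coloring of $\NN$ which avoids $(1,m)$ for infinitely many pairwise coprime $m$?
\end{question}

Here we determine all the families of pairs that can be avoided with two colors. We also find the exact number of colors needed for every finite family.

\begin{definition}\label{def:main}
Let $M$ be a nonempty set of pairs $(\ell,m)$ of distinct positive integers. We denote by $c(M)$ the least $r$ such that some $r$-coloring of $\NN$ avoids every pair in $M$, and set $c(M)=\infty$ if there is no such $r$. We denote by $\cG_M$ the graph on $\QQ_{>0}$ in which $x$ is joined to $xm/\ell$ for every $(\ell,m)\in M$, and by $\Gamma_M$ the multiplicative group generated by the ratios $m/\ell$.
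\end{definition}

Our main result compares $c(M)$ with the chromatic number of $\cG_M$.

\begin{theorem}\label{th:main}
For every $M$ we have
\begin{align*}
c(M)\geq\chi(\cG_M).
\end{align*}
Equality holds if $\cG_M$ is bipartite, and also if $\Gamma_M$ is finitely generated.
\end{theorem}

In particular, $c(M)=2$ if and only if $\cG_M$ is bipartite. This gives a positive answer to Question \ref{q:lisu} in the following sharp form.

\begin{corollary}\label{cor:two}
Let $T\subseteq\{2,3,\ldots\}$. There is a $2$-coloring of $\NN$ avoiding $(1,m)$ for all $m\in T$ if and only if there is no identity
\begin{align*}
m_1\cdots m_i=m_{i+1}\cdots m_k
\end{align*}
with $k$ odd and $m_1,\ldots,m_k\in T$ not necessarily distinct. In particular, one $2$-coloring avoids $(1,p)$ for every prime $p$, while no $2$-coloring avoids all of $(1,a)$, $(1,b)$ and $(1,ab)$.
\end{corollary}

The inequality in Theorem \ref{th:main} is a Ramsey statement. We are not aware of an earlier result showing that $c(M)>2$ for some $M$. Two of its consequences are recorded next.

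\begin{corollary}\label{cor:many}
Let $r\geq 2$.
\begin{enumerate}
\item[(i)] Every $r$-coloring of $\NN$ has a monochromatic $B\oplus mB$ with $B$ infinite and $m\in\{2,4,\ldots,2^r\}$. On the other hand, some $r$-coloring avoids $(1,m)$ for all $2\leq m<2^r$.
\item[(ii)] Every $r$-coloring of $\NN$ has a monochromatic $mB\oplus(m+1)B$ with $B$ infinite, for some $m\in\NN$.
\end{enumerate}
\end{corollary}

One case is not decided by Theorem \ref{th:main}. We do not know whether equality holds when $\Gamma_M$ is not finitely generated and $3\leq\chi(\cG_M)<\infty$.

Section \ref{sec:main} contains the proof of Theorem \ref{th:main}. For the upper bound we glue together approximate colorings of the logarithmic scale, and use an irrational rotation to absorb their errors. The lower bound is ergodic and relies on the structure theorem of Host and Kra \cite{HK05}. The corollaries are deduced in Section \ref{sec:cor}.

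\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Throughout, $\TT=\RR/\ZZ$ and $e(x)=e^{2\pi ix}$, and $\{x\}$ is the fractional part of $x$.

\subsection{Upper bound}

If $y$ is much larger than $x$, then the logarithms of $\ell y+mx$ and $my+\ell x$ differ by about $\log(m/\ell)$. As in Theorem \ref{th:hindman}, we would like to color $n$ according to $\log n$, in such a way that this shift changes the color. With two colors and two independent ratios, this cannot be done by a coloring of $\RR$ made of intervals. We therefore add a second variable $z\in[0,1)$ and only ask that the color changes for most $z$.

\begin{definition}\label{def:pattern}
An \emph{$(s,r)$-pattern} is a map $F:\RR\times[0,1)\to[r]$ of the form
\begin{align*}
F(t,z)=\sigma\big(\fl{a_1t+z},\ldots,\fl{a_st+z}\big),
\end{align*}
where $\sigma:\ZZ^s\to[r]$ and $a_1,\ldots,a_s\in\RR$. We call the $a_i$ the \emph{slopes} of $F$. The pattern is \emph{$\epsilon$-proper for $M'$} if for all $(\ell,m)\in M'$ and $t\in\RR$ the set
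\begin{align*}
\{z\in[0,1):\ F(t,z)=F(t+\log(m/\ell),z)\}
\end{align*}
has Lebesgue measure at most $\epsilon$.
\end{definition}

We will repeatedly use that, for $a,b\in\RR$ and $k\in\ZZ$,
\begin{align}\label{eq:floor}
\big|\{z\in[0,1):\ \fl{b+z}\neq\fl{a+z}+k\}\big|\leq|b-a-k|.
\end{align}
The point of the first lemma is that $s$ depends on neither $M'$ nor $\epsilon$.

\begin{lemma}\label{lem:patterns}
Let $r=\chi(\cG_M)<\infty$, and suppose that $r=2$ or that $\Gamma_M$ is finitely generated. Then there is an $s$ such that, for every finite $M'\subseteq M$ and every $\epsilon>0$, some $(s,r)$-pattern is $\epsilon$-proper for $M'$.
\end{lemma}

\begin{proof}
A finitely generated subgroup of $\QQ_{>0}$ is free abelian, and the logarithms of a basis $g_1,\ldots,g_d$ are linearly independent over $\QQ$. By Kronecker's theorem, the vectors $(a\log g_1,\ldots,a\log g_d)$ with $a\in\RR$ are dense in $(\RR/N\ZZ)^d$ for every $N\in\NN$.

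Suppose first that $r=2$. Since $\cG_M$ has no closed walk of odd length, there is a homomorphism $\Gamma_{M'}\to\ZZ/2\ZZ$ sending $m/\ell$ to $1$ for every $(\ell,m)\in M'$. Applying Kronecker's theorem with $N=2$ to a basis of $\Gamma_{M'}$, we find $a\in\RR$ such that $a\log(m/\ell)$ is within $\epsilon$ of an odd integer for all $(\ell,m)\in M'$. By (\ref{eq:floor}), the parity of $\fl{at+z}$ defines an $\epsilon$-proper $(1,2)$-pattern.

Suppose now that $\Gamma_M$ has a finite basis $g_1,\ldots,g_d$, which we use to identify $\Gamma_M$ with $\ZZ^d$. A proper $r$-coloring of $\cG_M$ restricts to a map $\omega:\ZZ^d\to[r]$. Let $N$ be large and $\eta>0$ small. By Kronecker's theorem there are $a_1,\ldots,a_d\in\RR$ with the following property. If $(\ell,m)\in M'$ and $m/\ell$ has coordinates $\vec k=(k_1,\ldots,k_d)$, then
\begin{align*}
a_j\log(m/\ell)=k_j+Nw_j+\eta_j,\qquad w_j\in\ZZ,\quad|\eta_j|\leq\eta
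\end{align*}
for every $j\in[d]$. Set
\begin{align*}
n_j(t,z)=\fl{a_jt+z}-N\fl{a_jt/N+z},\qquad F(t,z)=\omega\big(n_1(t,z),\ldots,n_d(t,z)\big).
\end{align*}
Then $F$ is a $(2d,r)$-pattern. Replace $t$ by $t+\log(m/\ell)$. By (\ref{eq:floor}), the first floor in $n_j$ increases by $k_j+Nw_j$ and the second by $w_j$, except on a set of $z$ of measure at most $\eta+(|k_j|+\eta)/N$. Outside these $d$ sets the vector $(n_1,\ldots,n_d)$ increases by $\vec k$, and so its color changes. Since $M'$ is finite, $F$ is $\epsilon$-proper once $N$ is large and $\eta$ is small.
\end{proof}

In the next lemma we move slowly from one pattern to a better one. Using better and better approximations by characters $n^{ia}$ at successive scales is an idea which also appears in an example of Matom\"aki, Radziwi\l\l{} and Tao \cite[Appendix B]{MRT15}. Here the variable $z$ is taken to be $\{n\sqrt2\}$, and this makes the errors harmless. Together, Lemmas \ref{lem:patterns} and \ref{lem:glue} give $c(M)\leq\chi(\cG_M)$ in the two cases named in Theorem \ref{th:main}.

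\begin{lemma}\label{lem:glue}
Suppose that for every finite $M'\subseteq M$ and every $\epsilon>0$ some $(s,r)$-pattern is $\epsilon$-proper for $M'$. Then $c(M)\leq r$.
\end{lemma}

\begin{proof}
Enumerate $M$, and let $F_k$ be an $(s,r)$-pattern which is $(1/k)$-proper for the first $k$ pairs. Choose $1\leq T_1<T_2<\cdots$ so that $T_{k+1}-T_k\geq k$ and all slopes of $F_k$ and $F_{k+1}$ have absolute value at most $T_k$. Let $h:\RR\to\RR$ be equal to $1$ on $(-\infty,T_1]$, satisfy $h(T_k)=k$, and be linear on each $[T_k,T_{k+1}]$. We define
\begin{align*}
F(t,z)=F_{\fl{h(t)+z}}(t,z),\qquad\phi(n)=F\big(\log n,\{n\sqrt2\}\big).
\end{align*}
For $t\in[T_k,T_{k+1})$, let $P(t)$ be the list of $2s+2$ points of $\TT$ consisting of $0$, $-h(t)$, and $-at$ for each slope $a$ of $F_k$ or $F_{k+1}$. The map $F$ has two properties.

\begin{enumerate}
\item[(a)] Let $t\geq T_1$, and let $z$ be at distance at least $\eta$ from $P(t)$ in $\TT$. If $|z'-z|<\eta/2$ and $|t'-t|<\eta/(2t)$, then $F(t',z')=F(t,z)$.
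\item[(b)] For each $(\ell,m)\in M$, the measure of $\{z:\ F(t,z)=F(t+\log(m/\ell),z)\}$ tends to $0$ as $t\to\infty$.
\end{enumerate}
For (a), note that $h$ is $1$-Lipschitz and the relevant slopes have absolute value at most $t$. Hence none of the floors involved changes. For (b), let $t\in[T_k,T_{k+1})$ with $k$ large. By (\ref{eq:floor}), the measure is at most $|h(t+\log(m/\ell))-h(t)|+2/k$, which tends to $0$.

We claim that $\phi$ avoids every $(\ell,m)\in M$. Let $B\subseteq\NN$ be infinite. The points $b\sqrt2\in\TT$, $b\in B$, are distinct. Hence, after passing to an infinite subset of $B$, we may assume that
\begin{align*}
b\sqrt2\equiv\tau+\delta_b\pmod 1,
\end{align*}
where $\tau$ is fixed and the $\delta_b$ are nonzero, have the same sign and tend to $0$. We may also assume that the lists $P(\log(\ell b))$ and $P(\log(mb))$ converge entry by entry as $b\to\infty$ in $B$. Let $P\subseteq\TT$ be the finite set of their limits, and put $z_0=(\ell+m)\tau$.

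Since $P$ is finite, there is an open arc disjoint from $P$ which has $z_0$ as an endpoint and lies on the side of $z_0$ given by the sign of the $\delta_b$. Fix $x\in B$ so large that $z_0+m\delta_x$ and $z_0+\ell\delta_x$ both lie in this arc. Let $I$ be a closed subarc containing these two points in its interior.

Now let $y\to\infty$ in $B$, and write $t=\log(\ell y)$ and $t'=\log(my)$. There is an $\eta>0$ such that, for large $y$, the arc $I$ is at distance at least $\eta$ from $P(t)$ and $P(t')$. By (a), both $F(t,\cdot)$ and $F(t',\cdot)$ are constant on $I$. By (b), the two constants are different for large $y$. Finally, in $\TT$ we have
\begin{align*}
(\ell y+mx)\sqrt2\to z_0+m\delta_x,\qquad(my+\ell x)\sqrt2\to z_0+\ell\delta_x,
\end{align*}
while $\log(\ell y+mx)-t$ and $\log(my+\ell x)-t'$ are $O(1/y)$. Using (a) once more, we see that $\phi(\ell y+mx)$ and $\phi(my+\ell x)$ are these two constants. Thus $\ell B\oplus mB$ is not monochromatic.
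\end{proof}

\subsection{Lower bound}

Suppose that a coloring avoids $M$. We will approximate the structured part of each color class, at each of the scales $ay$ with $a\in\NN$, by a $2$-step nilsequence. Such a sequence can hardly tell $\ell y+mx$ from $my+\ell x$ when $x$ and $y$ are alike. This forces the approximations at the scales $a\ell y$ and $amy$ to have almost disjoint supports. Evaluating all of them at a suitable point then gives a proper coloring of any finite subgraph of $\cG_M$.

We begin by setting up the ergodic framework. A \emph{mean} is a positive, shift-invariant linear functional on the bounded sequences on $\ZZ$ which takes the value $1$ on the constant sequence $1$. A bounded sequence is \emph{null} if every mean vanishes on its absolute value. By the Krein--Milman theorem, we may fix an extreme point $\EE$ of the set of means with $\EE1_{\NN}=1$. Bounded sequences extend to continuous functions on the Stone--\v{C}ech compactification $\beta\ZZ$, and $\EE$ is integration against a regular probability measure $\mu$ on $\beta\ZZ$. This measure is invariant under the shift $S$, and it is ergodic because $\EE$ is extreme. For $f\in L^\infty(\mu)$ and $n\in\ZZ$ we write $f(y+n)$ for $f(S^ny)$.

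Let $K$ be the Bohr compactification of $\ZZ$, with Haar measure $d\tau$. It is a factor of $(\beta\ZZ,\mu)$. We denote by $\tilde f$ the conditional expectation of $f$, viewed as a function on $K$, and put $\hat f(\theta)=\int f(y)e(-\theta y)\,d\mu(y)$. By ergodicity, every eigenfunction of $S$ is a multiple of some $e(\theta\,\cdot)$. Hence Wiener's lemma shows that, for $f,g\in L^\infty(\mu)$, the sequence
\begin{align}\label{eq:wiener}
n\mapsto\int f(y)g(y+n)\,d\mu(y)-\int_K\tilde f(\sigma)\tilde g(\sigma+n)\,d\sigma\quad\text{is null.}
\end{align}
The subgroup $kK$ has index $k$ in $K$. Therefore, for $f\geq0$ and $k\in\NN$,
\begin{align}\label{eq:dilate}
\int_K\tilde f(k\tau)\,d\tau=k\int f\,1_{k\ZZ}\,d\mu\leq k\|f\|_1.
\end{align}
For real $f\in L^\infty(\mu)$, the Host--Kra seminorms are given by
\begin{align*}
\hk{f}_2^4=\sum_{\theta\in\TT}|\hat f(\theta)|^4,\qquad\hk{f}_3^8=\lim_{H\to\infty}\frac1H\sum_{h=1}^H\hk{f\cdot f(\cdot+h)}_2^4.
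\end{align*}

A \emph{$2$-step nilsystem} is a translation by some $g\in G$ on $X=G/\Lambda$, where $G$ is a Lie group with $[G,G]$ central and $\Lambda$ is a discrete cocompact subgroup. By a \emph{nilsequence} we mean a sequence $n\mapsto F(g^nx)$, where $x\in X$ and $F:X\to\RR$ is continuous. We need the following standard facts (see \cite[Chapters 10 and 11]{HK18}). The group $\Lambda\cap[G,G]$ is cocompact in $[G,G]$. Every orbit closure in a nilsystem is minimal and uniquely ergodic. Products of nilsystems are nilsystems.

In particular, a continuous function of finitely many nilsequences is a nilsequence, and so is $\psi(k\,\cdot)$ whenever $\psi$ is. All means take the same value on a nilsequence $\psi$, and we denote this value by $\MM_v\psi(v)$. If $\psi\geq0$, then
\begin{align}\label{eq:sub}
\MM_v\psi(kv)\leq k\,\MM_v\psi(v).
\end{align}
The main tool that we import is the case of degree two of the Host--Kra structure theorem.

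\begin{theorem}[\cite{HK05}, Lemma 4.3 and Theorem 10.1]\label{th:hk}
Every ergodic system on a standard probability space has a factor $Z_2$ which is an inverse limit of $2$-step nilsystems and satisfies $\hk{f-E(f\,|\,Z_2)}_3=0$ for all bounded $f$.
\end{theorem}

Since $\EE$ is extreme, the nilsystems in this theorem are described by nilsequences defined on all of $\ZZ$. This is what will allow us to compare different scales.

\begin{lemma}\label{lem:decomposition}
Let $f_1,\ldots,f_r$ be the indicator functions of the parts of a partition of $\NN$, and let $\epsilon>0$. Then there are $f_i^*\in L^\infty(\mu)$ and nilsequences $\psi_i$, all with values in $[0,1]$, such that $f_1^*+\cdots+f_r^*=1$ and
\begin{align*}
\hk{f_i-f_i^*}_3=0,\qquad\|f_i^*-\psi_i\|_1\leq\epsilon\qquad\text{for all }i\in[r].
\end{align*}
\end{lemma}

\begin{proof}
Apply Theorem \ref{th:hk} to the subshift generated by $f_1,\ldots,f_r$, which is a factor of $(\beta\ZZ,\mu)$, and set $f_i^*=E(f_i\,|\,Z_2)$. We obtain a $2$-step nilsystem $(X,g)$, a measurable map $\pi:\beta\ZZ\to X$ with $\pi\circ S=g\pi$ almost everywhere, and continuous functions $F_i:X\to[0,1]$ with $\|f_i^*-F_i\circ\pi\|_1\leq\epsilon$. For $x\in X$, let $\nu_x:\beta\ZZ\to X$ be the continuous extension of $n\mapsto g^nx$. It suffices to show that $\pi=\nu_x$ almost everywhere for some $x$.

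Given a finite set $Q\subseteq X$, let $Y_Q\subseteq X\times X^Q$ be the support of the image of $\mu$ under $(\pi,(\nu_x)_{x\in Q})$. The image measure is ergodic, so $Y_Q$ is an orbit closure and hence is minimal. The projection of $Y_Q$ to $X^Q$ is a nonempty closed invariant subset of the orbit closure of the point $(x)_{x\in Q}$. By minimality it contains this point. Consequently, the compact set
\begin{align*}
X_Q=\{x'\in X:\ (x',(x)_{x\in Q})\in Y_Q\}
\end{align*}
is nonempty. These sets decrease as $Q$ grows, so some $x^*$ belongs to all of them. Taking $Q=\{x^*\}$ gives $(x^*,x^*)\in Y_Q$. Since $Y_Q$ is minimal, it lies in the diagonal of $X\times X$. That is, $\pi=\nu_{x^*}$ almost everywhere.
\end{proof}

The next lemma is the symmetry of nilsequences mentioned above.

\begin{lemma}\label{lem:symmetry}
Let $\psi$ be a nilsequence, $\ell,m\in\NN$ and $\epsilon>0$. Then there is a finite partition of $\ZZ$ such that $|\psi(\ell y+mx)-\psi(my+\ell x)|\leq\epsilon$ whenever $x$ and $y$ lie in the same part.
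\end{lemma}

\begin{proof}
After conjugating $g$ and translating $F$, we may assume that $\psi(n)=F(g^n\Lambda)$. Fix compact sets $D\subseteq G$ and $C\subseteq[G,G]$ with $D\Lambda=G$ and $C(\Lambda\cap[G,G])=[G,G]$. Write $g^n=a_n\gamma_n$ with $a_n\in D$ and $\gamma_n\in\Lambda$. Let $b_n\in C$ be congruent to $[\gamma_n,a_n]$ modulo $\Lambda\cap[G,G]$, where $[u,v]=uvu^{-1}v^{-1}$.

Commutators in $G$ are central and multiplicative in each variable. Thus $(a\gamma)^k=a^k\gamma^k[\gamma,a]^{\binom k2}$. Expanding $(g^x)^m(g^y)^\ell$ and $(g^x)^\ell(g^y)^m$, we obtain
\begin{align*}
g^{mx+\ell y}\Lambda=a_x^ma_y^\ell\,b_x^{\binom m2}b_y^{\binom\ell2}\,c\,\Lambda,\qquad
g^{\ell x+my}\Lambda=a_x^\ell a_y^m\,b_x^{\binom\ell2}b_y^{\binom m2}\,c\,\Lambda.
\end{align*}
The element $c\in C$ is the same in both formulas, being congruent to $[\gamma_x,a_y]^{\ell m}$. The right-hand sides are continuous functions of $(a_x,b_x,a_y,b_y,c)$ on a compact set, and they coincide when $(a_x,b_x)=(a_y,b_y)$. By uniform continuity, it is enough to partition $\ZZ$ according to the position of $(a_n,b_n)$ in a fine partition of $D\times C$.
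\end{proof}

We need two facts about averages. The first is a standard consequence of van der Corput's inequality, and we include its short proof.

\begin{lemma}\label{lem:uniform}
Let $\EE'$ be a mean, $w$ a bounded sequence and $j_1,j_2$ distinct positive integers. Let $H,f_1,f_2\in L^\infty(\mu)$, with $f_1$ and $f_2$ real. If $\hk{f_1}_3=0$ or $\hk{f_2}_3=0$, then
\begin{align*}
\EE'_z\,w(z)\int H(y)f_1(y+j_1z)f_2(y+j_2z)\,d\mu(y)=0.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $|w|\leq1$. Put $u_z=w(z)f_1(\cdot+j_1z)f_2(\cdot+j_2z)\in L^2(\mu)$. Fix $h\in\NN$, and let $g_i=f_i\cdot f_i(\cdot+j_ih)$ and $j=j_2-j_1$. By the Cauchy--Schwarz inequality, (\ref{eq:wiener}) and Parseval's identity,
\begin{align*}
|\EE'_z\langle u_{z+h},u_z\rangle|^2&\leq\EE'_z\Big|\int g_1(y)g_2(y+jz)\,d\mu(y)\Big|^2\\
&\leq|j|\sum_{\theta}|\hat g_1(\theta)|^2|\hat g_2(\theta)|^2\leq|j|\,\hk{g_1}_2^2\,\hk{g_2}_2^2.
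\end{align*}
By hypothesis, the average of the last expression over $h\in[L]$ tends to $0$ as $L\to\infty$. Hence $\EE'_z\|\frac1L\sum_{h=1}^Lu_{z+h}\|_2^2\to0$. Since $\EE'$ is shift-invariant, it follows that $\EE'_z\int Hu_z\,d\mu=0$.
\end{proof}

For the second fact, given $q\in\NN$ we define the mean
\begin{align*}
\EE^{(q)}_zw(z)=q\,\EE_x\big[1_{q\ZZ}(x)\,w(x/q)\big].
\end{align*}
In other words, $qz$ is distributed according to $\EE$ conditioned on the multiples of $q$. Trigonometric polynomials will be viewed as functions on $\ZZ$, $\beta\ZZ$ or $K$, as needed.

\begin{lemma}\label{lem:marginal}
Let $q,j\in\NN$, let $u$ be a bounded sequence and let $H,f\in L^\infty(\mu)$. Then
\begin{align*}
\Theta(\sigma)=\int_K\tilde u(q\tau)\,\tilde H(q\tau+\sigma)\,\tilde f((q+j)\tau+\sigma)\,d\tau
\end{align*}
is a continuous function on $K$, and every trigonometric polynomial $\kappa$ satisfies
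\begin{align*}
\EE^{(q)}_z\,u(qz)\int\kappa(y-qz)H(y)f(y+jz)\,d\mu(y)=\int_K\kappa(\sigma)\Theta(\sigma)\,d\sigma.
\end{align*}
\end{lemma}

\begin{proof}
The continuity of $\Theta$ follows from (\ref{eq:dilate}) and the continuity of translation in $L^2(K)$. Expanding $\kappa$ into characters and using (\ref{eq:wiener}), we see that the integral over $y$ differs by a null sequence from
\begin{align*}
\Psi(z)=\int_K\kappa(\sigma-qz)\tilde H(\sigma)\tilde f(\sigma+jz)\,d\sigma,
\end{align*}
and $\Psi$ is a continuous function of $z\in K$. Every continuous $\Psi$ satisfies
\begin{align*}
\EE^{(q)}_z\,u(qz)\Psi(z)=\int_K\tilde u(q\tau)\Psi(\tau)\,d\tau.
\end{align*}
Indeed, for $\Psi=e(-\theta\,\cdot)$ both sides equal $\sum_{\theta':\,q\theta'=\theta}\hat u(\theta')$, and the general case follows by uniform approximation. It remains to replace $\sigma$ by $q\tau+\sigma$.
\end{proof}

We can now prove the key estimate. Two features of its proof are modeled on \cite{KMRR24}: the passage from an infinite sumset to a recurrence condition, and the use of a weight concentrated near the diagonal of the Kronecker factor.

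\begin{proposition}\label{prop:disjoint}
Let $\ell\neq m$ and $0<\epsilon<1$. Suppose that $A\subseteq\NN$ contains no set $\ell B\oplus mB$ with $B$ infinite. Put $f_1(n)=1_A(\ell n)$ and $f_2(n)=1_A(mn)$. For $i=1,2$, let $f_i^*\in L^\infty(\mu)$ and let $\psi_i$ be a nilsequence, both with values in $[0,1]$, such that $\hk{f_i-f_i^*}_3=0$ and $\|f_i^*-\psi_i\|_1\leq\epsilon$. Then
\begin{align*}
\MM_v\,\psi_1\big(m(\ell+m)v\big)\,\psi_2\big(\ell(\ell+m)v\big)\leq3(\ell+m)^2\epsilon.
\end{align*}
\end{proposition}

\begin{proof}
Denote the left-hand side by $I$. Set $q=\ell m$, $j_1=m^2$ and $j_2=\ell^2$. For $x=qz$ we have
\begin{align}\label{eq:forms}
1_A(\ell y+mx)=f_1(y+j_1z),\qquad1_A(my+\ell x)=f_2(y+j_2z).
\end{align}
We split the proof into four steps.

\smallskip
\underline{Step 1:} The hypothesis on $A$.

For fixed $t$, we regard $1_A(\ell y+t)$ and $1_A(my+t)$ as continuous functions of $y\in\beta\ZZ$. Call two points \emph{$J$-alike} if all these functions with $0\leq t\leq J$ take the same values on them. Let $\Xi_J$ be the set of $y\in\beta\ZZ$ such that
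\begin{align}\label{eq:zero}
1_A(\ell y+mx)\,1_A(my+\ell x)=0\quad\text{for every integer $x\geq J$ which is $J$-alike to $y$.}
\end{align}
The sets $\Xi_J$ are closed and increase with $J$. We claim that they cover $\beta\ZZ$.

Suppose that some $y$ lies in none of them. Then we can choose positive integers $x_1<x_2<\cdots$ such that the product in (\ref{eq:zero}) equals $1$ for each $x=x_k$, and $x_k$ is $(\ell+m)x_{k-1}$-alike to $y$ for $k\geq2$. For $i<k$ this gives
\begin{align*}
1_A(\ell x_k+mx_i)=1_A(\ell y+mx_i)=1,\qquad1_A(mx_k+\ell x_i)=1_A(my+\ell x_i)=1.
\end{align*}
Thus $B=\{x_1,x_2,\ldots\}$ satisfies $\ell B\oplus mB\subseteq A$, a contradiction. We may therefore fix $J$ such that the set $\Omega=\beta\ZZ\setminus\Xi_J$ has measure at most $\epsilon$.

\smallskip
\underline{Step 2:} A partition.

Apply Lemma \ref{lem:symmetry} to the nilsequence $\psi_1(m\,\cdot)$ and refine. We obtain a finite partition $\cP$ of $\ZZ$ such that any two integers in the same part are $J$-alike and congruent modulo $q$, and
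\begin{align*}
\big|\psi_1\big(m(\ell z'+mz)\big)-\psi_1\big(m(mz'+\ell z)\big)\big|\leq\epsilon
\end{align*}
whenever $qz$ and $qz'$ lie in the same part. Define $g(n)=\psi_1(mn/\ell)\psi_2(n)$ if $\ell$ divides $n$, and $g(n)=0$ otherwise. If $y=qz'$, then $y+j_1z=m(\ell z'+mz)$ and $y+j_2z=\ell(mz'+\ell z)$. Hence
\begin{align}\label{eq:swap}
g(y+j_2z)\leq\psi_1(y+j_1z)\psi_2(y+j_2z)+\epsilon
\end{align}
whenever $y$ lies in the same part as $qz$. By continuity this remains true for $y$ in the closure of that part in $\beta\ZZ$. Since $q+j_2=\ell(\ell+m)$, formula (\ref{eq:dilate}) gives
\begin{align}\label{eq:target}
\int_K\tilde g((q+j_2)\tau)\,d\tau=\EE^{(q+j_2)}_v\,g\big(\ell(\ell+m)v\big)=I.
\end{align}

\smallskip
\underline{Step 3:} A weight.

Let $u_1,\ldots,u_p$ be the indicator functions of the parts of $\cP$. Define bounded functions on $K$, and hence on $\beta\ZZ$, by
\begin{align*}
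v_k=\frac1{\tilde u_k+\epsilon/p},\qquad\rho=\sum_{k=1}^p\tilde u_k^2v_k.
\end{align*}
We have $\sum_k\tilde u_k=1$ and $\tilde u_k-\epsilon/p\leq\tilde u_k^2v_k\leq\tilde u_k$. Therefore $1-\epsilon\leq\rho\leq1$. Given a trigonometric polynomial $\kappa\geq0$ with integral $1$, consider the positive linear functional
\begin{align*}
\cL[R]=\sum_{k=1}^p\EE^{(q)}_z\,u_k(qz)\int\kappa(y-qz)\,u_k(y)v_k(y)\,R(z,y)\,d\mu(y).
\end{align*}
It is defined for all $R$ such that the functions $R(z,\cdot)$ are uniformly bounded in $L^\infty(\mu)$.

We apply Lemma \ref{lem:marginal} with $u=u_k$ and $H=u_kv_k$, noting that $\tilde H=\tilde u_kv_k$. It shows that $\cL[f(y+jz)]=\int_K\kappa\Theta$ for a continuous function $\Theta$ which does not depend on $\kappa$ and satisfies
\begin{align*}
\Theta(0)=\int_K\rho(q\tau)\,\tilde f((q+j)\tau)\,d\tau.
\end{align*}
Similarly, take $H=u_kv_k1_\Omega$ and $f=1$, and use $\tilde u_kv_k\leq1$. This gives $\cL[1_\Omega(y)]=\int_K\kappa\Theta$, where now $\Theta(0)\leq\int_K\widetilde{1_\Omega}(q\tau)\,d\tau\leq q\epsilon$.

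By the Stone--Weierstrass theorem, we can choose $\kappa$ so concentrated near $0$ that $\int_K\kappa\Theta$ is within $\epsilon$ of $\Theta(0)$ for any prescribed finite family of continuous functions $\Theta$. In view of (\ref{eq:dilate}) and (\ref{eq:target}), we may thus fix $\kappa$ such that
\begin{align}
\cL[1]&\leq2,\qquad\cL[1_\Omega(y)]\leq(q+1)\epsilon,\label{eq:L1}\\
\cL\big[|f_i^*-\psi_i|(y+j_iz)\big]&\leq(q+j_i+1)\epsilon\quad\text{for }i=1,2,\label{eq:L2}\\
\cL[g(y+j_2z)]&\geq I-2\epsilon.\label{eq:L3}
\end{align}

\smallskip
\underline{Step 4:} The comparison.

The weight in $\cL$ is supported on pairs for which $y$ and $qz$ are $J$-alike, and $\EE^{(q)}$ vanishes on the set of $z$ with $qz<J$. Hence (\ref{eq:forms}), (\ref{eq:zero}) and (\ref{eq:L1}) give
\begin{align*}
\cL[f_1(y+j_1z)f_2(y+j_2z)]\leq\cL[1_\Omega(y)]\leq(q+1)\epsilon.
\end{align*}
After expanding $\kappa$ into characters, the weight becomes a finite sum of products $w(z)H(y)$. Since $j_1\neq j_2$, Lemma \ref{lem:uniform} shows that the left-hand side does not change when $f_1$ and $f_2$ are replaced by $f_1^*$ and $f_2^*$. By (\ref{eq:L2}) we then obtain
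\begin{align*}
\cL[\psi_1(y+j_1z)\psi_2(y+j_2z)]\leq(3q+j_1+j_2+3)\epsilon.
\end{align*}
Combining this with (\ref{eq:swap}), (\ref{eq:L1}) and (\ref{eq:L3}), we conclude that
\begin{align*}
I\leq(3\ell m+\ell^2+m^2+7)\epsilon\leq3(\ell+m)^2\epsilon.
\end{align*}
\end{proof}

It remains to turn these estimates into a proper coloring. The following proposition completes the proof of Theorem \ref{th:main}.

\begin{proposition}\label{prop:lower}
If some $r$-coloring of $\NN$ avoids every pair in $M$, then $\chi(\cG_M)\leq r$.
\end{proposition}

\begin{proof}
By the de Bruijn--Erd\H{o}s theorem \cite{BE51}, it suffices to color a finite subgraph of $\cG_M$, say with vertex set $V$. After multiplying $V$ by a suitable integer, we may assume that $V\subseteq\NN$ and that every edge has the form $\{b\ell,bm\}$ with $b\in\NN$ and $(\ell,m)\in M$. Let $L$ be a common multiple of all the vertices and of all the numbers $b\ell m(\ell+m)$ arising from edges.

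Let $A_1,\ldots,A_r$ be the color classes and let $0<\epsilon<1$. For each $a\in V$, apply Lemma \ref{lem:decomposition} to the functions $n\mapsto1_{A_i}(an)$, $i\in[r]$, and call the resulting nilsequences $\psi_{a,i}$. Put
\begin{align*}
\Psi_{a,i}(v)=\psi_{a,i}(Lv/a).
\end{align*}
Below, the implied constants depend on $r$ and $L$ but not on $\epsilon$. We have $\MM_v|1-\sum_i\psi_{a,i}(v)|\leq r\epsilon$, so (\ref{eq:sub}) gives
\begin{align}\label{eq:cover}
\MM_v\Big|1-\sum_{i=1}^r\Psi_{a,i}(v)\Big|=O(\epsilon).
\end{align}

Now consider an edge $\{b\ell,bm\}$ and a color $i$. The set $A=\{n:\ bn\in A_i\}$ contains no $\ell B\oplus mB$ with $B$ infinite, since otherwise $A_i$ would contain $\ell(bB)\oplus m(bB)$. Thus Proposition \ref{prop:disjoint} applies with $\psi_1=\psi_{b\ell,i}$ and $\psi_2=\psi_{bm,i}$. Writing $L=kb\ell m(\ell+m)$ and using (\ref{eq:sub}), we obtain
\begin{align}\label{eq:edge}
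\MM_v\,\Psi_{b\ell,i}(v)\Psi_{bm,i}(v)=\MM_v\,\psi_1\big(m(\ell+m)kv\big)\,\psi_2\big(\ell(\ell+m)kv\big)=O(\epsilon).
\end{align}

There are only finitely many sequences being averaged in (\ref{eq:cover}) and (\ref{eq:edge}), and they are all nonnegative. If $\epsilon$ is small enough, then there is an integer $v$ at which all of them are less than $1/(4r^2)$. At this $v$, every vertex $a$ has a color $i$ with $\Psi_{a,i}(v)>1/(2r)$, and we assign such a color to $a$. If two adjacent vertices received the same color, then the corresponding product in (\ref{eq:edge}) would exceed $1/(4r^2)$. Hence the coloring is proper.
\end{proof}

\section{Proofs of Corollaries \ref{cor:two} and \ref{cor:many}}\label{sec:cor}

For $x\in\QQ_{>0}$, let $\Omega(x)$ be the sum of the exponents in the prime factorization of $x$.

\begin{proof}[Proof of Corollary \ref{cor:two}]
We may assume that $T$ is nonempty. Let $M=\{(1,m):\ m\in T\}$. Closed walks of odd length in $\cG_M$ correspond to identities of the stated form, so the first assertion follows from Theorem \ref{th:main}. If $T$ is the set of primes, then the parity of $\Omega$ is a proper $2$-coloring of $\cG_M$. If $T$ contains $a$, $b$ and $ab$, then the vertices $1$, $a$ and $ab$ form a triangle.
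\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
For $M=\{(1,2^j):\ j\in[r]\}$, the vertices $1,2,\ldots,2^r$ form a clique in $\cG_M$. Hence $c(M)>r$. For $M=\{(1,m):\ 2\leq m<2^r\}$, every ratio $m$ satisfies $1\leq\Omega(m)\leq r-1$. Therefore $\Omega$ modulo $r$ is a proper coloring of $\cG_M$. As this $M$ is finite, Theorem \ref{th:main} gives $c(M)\leq r$. This proves (i).

For (ii), let $M=\{(m,m+1):\ m\in\NN\}$. We use sets of a kind introduced by Heath-Brown \cite{HB84}, namely positive integers $a_1<\cdots<a_k$ such that $a_j-a_i$ divides $a_i$ for all $i<j$. They exist for every $k$. Indeed, if $a_1,\ldots,a_k$ have this property and $P=a_1\cdots a_k$, then so do $P,P+a_1,\ldots,P+a_k$. For such a set we have $a_j/a_i=(m+1)/m$ with $m=a_i/(a_j-a_i)$, so it is a clique in $\cG_M$. Thus $c(M)\geq\chi(\cG_M)=\infty$.
\end{proof}

\end{document}
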